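\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\langle #1 \rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AGL}{AGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
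\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Noether's theorem for Hopf--Galois structures]
      {Regular subgroups and Noether's theorem\\
       for Hopf--Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R33 16T05 20B35}

\keywords{Hopf--Galois structures, associated orders, tame
  ramification, regular subgroups, bi-skew braces}

\begin{abstract}
  By a theorem of E.~Noether, the ring of integers of a tame Galois
  extension is locally free over the integral group ring. P.~J.~Truman
  has extended this to several classes of Hopf--Galois structures, with
  the associated order in place of the group ring.

  We show that the general statement is false, both for $p$-adic fields
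  and for number fields. We give necessary and sufficient conditions for
  freeness, in terms of the underlying regular subgroup, at all tame
  primes not dividing the degree, and at all tame primes when the Hopf
  algebra is commutative.

  It follows that a commutative structure obeys Noether's theorem on all
  tame extensions with Galois group $G$ exactly when $G$ is nilpotent,
  and that on a totally and tamely ramified extension of odd degree the
  theorem holds exactly for the commutative structures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $L/K$ be an extension of degree $n$ of number fields, or of $p$-adic
fields, and let $H$ be a Hopf algebra giving a Hopf--Galois structure on
$L/K$. The \emph{associated order} of the ring of integers $\Oc_{L}$ is
\begin{equation*}
  \Af = \{ h \in H : h \Oc_{L} \subseteq \Oc_{L} \}.
\end{equation*}
The basic problem of Hopf--Galois module theory is to decide when
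$\Oc_{L}$ is locally free over $\Af$~\cite{Childs-book, book}.

If $L/K$ is Galois, and $H$ is the group algebra of the Galois group,
Noether's theorem~\cite{Noether} says that this is so whenever $L/K$ is
tame, that is, at most tamely ramified. P.~J.~Truman began
in~\cite{Tru11} to investigate whether tameness suffices for the other
Hopf--Galois structures too. Table~\ref{table:known} collects the general
results known to us. They are all affirmative, and we know of no earlier
example of a tame extension for which local freeness fails.

\begin{table}[ht]
  \caption{Tame extensions for which $\Oc_{L}$ is locally free}
  \label{table:known}
  \begin{tabular}{|p{1.4cm}|p{10.2cm}|}
    \hline
    \cite{Noether} & The classical structure on a Galois extension\\
    \hline
    \cite{Tru11} & Any $H$ on an unramified $p$-adic extension;
    commutative $H$ on a $p$-adic extension with $p \nmid n$\\
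    \hline
    \cite{Tru16} & The canonical non-classical structure on a Galois
    extension\\
    \hline
    \cite{Tru18} & Commutative $H$ on a Galois or almost classically
    Galois $p$-adic extension, or on an abelian extension of number
    fields\\
    \hline
  \end{tabular}
\end{table}

Hopf--Galois structures correspond to regular permutation groups, and in
the Galois case to skew braces. In this paper we read off local freeness
from the regular subgroup $N$ and a generator $\sigma$ of the inertia
group at a tame prime $\pf$, of residue characteristic $p$. Our two main
results are proved in Section~\ref{sec:main}.
\begin{enumerate}
\item If $p \nmid n$, then $\Oc_{L}$ is always projective at $\pf$. It is
  free if and only if, in each irreducible representation of $N$, two
  sets of eigenvalues attached to $\sigma$ alternate around the unit
  circle in a prescribed way (Theorem~\ref{thm:coprime}).
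\item If $H$ is commutative, and $p$ is arbitrary, then $\Oc_{L}$ is free
  at $\pf$ if and only if $\sigma$ has a fixed point, or centralises the
  Sylow $p$-subgroup of $N$ (Theorem~\ref{thm:abelian}).
\end{enumerate}
Both conditions can fail. So Noether's theorem does not extend to
non-commutative structures on $p$-adic fields, nor to commutative
structures on number fields. We do not obtain a criterion for
non-commutative $H$ at the ramified primes that divide $n$.

In Section~\ref{sec:constructions} we see that a single bi-skew brace of
L.~Childs~\cite{Childs-bi-skew}, in the form given by
A.~Caranti~\cite{Car}, yields counterexamples of both kinds, one for each
of its two directions. We also show that failure is widespread. Every
commutative structure with a non-nilpotent Galois group fails on some
tame extension (Corollary~\ref{cor:nilpotent}), and every non-commutative
structure fails on a totally and tamely ramified extension of odd degree
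(Theorem~\ref{thm:total}).

\section{Preliminaries}
\label{sec:preliminaries}

Let $E$ be the normal closure of $L/K$, let $G = \Gal(E/K)$, and let $X$
be the set of $K$-embeddings of $L$ in $E$. Then $G$ is a transitive
subgroup of $\Sym(X)$; permutations act on the left. We identify $L$ with
$\Map(X, E)^{G}$, where $(g f)(x) = g(f(g^{-1} x))$.

By the theorem of Greither and Pareigis~\cite{GP}, the Hopf--Galois
structures on $L/K$ correspond to the regular subgroups $N \le \Sym(X)$
normalised by $G$. The Hopf algebra is $H = E[N]^{G}$, with $G$ acting on
$N$ by conjugation, and its action on $L$ is induced by $(\eta f)(x) =
f(\eta^{-1} x)$, for $\eta \in N$. The isomorphism class of $N$ is the
\emph{type} of the structure, and $H$ is commutative if and only if $N$
is abelian. The normaliser of $N$ in $\Sym(X)$ is the holomorph
$\Hol(N)$, so that a structure of type $N$ amounts to a transitive
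embedding of $G$ in $\Hol(N)$~\cite{Byott}.

Throughout, $\pf$ is a prime of $K$ above $p$ which is tame in $L$, and
thus in $E$. We say that $\Oc_{L}$ is \emph{free}, or \emph{projective},
\emph{at $\pf$} if its completion at $\pf$ is so over the completion of
$\Af$. Note that if $\Oc_{L}$ is free over some order of $H$, then this
order is $\Af$; the same holds for completions.

Fix a prime $\mathfrak{P}$ of $E$ above $\pf$. Its inertia group $I =
\Span{\sigma}$ is cyclic, of order $e$ prime to $p$. The cycle lengths of
$\sigma$ on $X$ are the ramification indices of the primes of $L$ above
$\pf$. Choose $x_{0} \in X$, and write
\begin{equation*}
  \sigma = \nu \tau,
  \qquad \text{with $\nu \in N$ and $\tau x_{0} = x_{0}$.}
\end{equation*}
Changing $x_{0}$ replaces $\tau$ by a conjugate under $N$.

\begin{remark}
  This is the usual factorisation of an element of $\Hol(N)$ into a
  translation and an automorphism. In the Galois case, $\tau$ is thus the
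  value at $\sigma$ of the gamma function of the skew brace,
  see~\cite[Section~2]{Car}.
\end{remark}

Let $k$ be a finite unramified extension of $K_{\pf}$ which contains the
maximal unramified subextension of $E_{\mathfrak{P}}$, and the roots of
unity of order prime to $p$ dividing $n e$. Let $\Oc$ be its valuation
ring. Associated orders commute with the base change to $\Oc$. By the
Krull--Schmidt theorem, this base change does not affect freeness or
projectivity.

The field $F = k E_{\mathfrak{P}}$ is totally ramified over $k$, with
group $I$. Hence $F = k(t)$, where $t^{e} = \pi$ is a uniformiser of $k$.
Write $\ee(c) = \exp(2 \pi i c)$. We identify the roots of unity of $k$
of order prime to $p$ with complex ones in such a way that
\begin{equation*}
  \sigma(t) = \ee(1/e)\, t.
\end{equation*}
For $u \in F[N]$, let $\bar{u}$ be obtained by applying $\sigma$ to the
coefficients of $u$.

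\begin{proposition}
  \label{prop:model}
  After base change to $\Oc$, the algebra $H$ and the lattice $\Oc_{L}$
  become
  \begin{equation*}
    \Hc = \{ h \in F[N] : \sigma \bar{h} \sigma^{-1} = h \},
    \qquad
    \Mc = \{ u \in \Oc_{F}[N] : \sigma \bar{u} \tau^{-1} = u \},
  \end{equation*}
  with $\Hc$ acting by left multiplication. In particular, if $\sigma$
  fixes a point of $X$, then $\Oc_{L}$ is free at $\pf$.
\end{proposition}

Here products are taken in the group algebra of $N \Span{\sigma}$. The
last statement extends the unramified case of~\cite{Tru11}, and the order
that appears in its proof is the one used there.

\begin{proof}
  We have $H \otimes_{K} F = F[N]$ and $L \otimes_{K} F = \Map(X, F)$,
  and the base changes to $k$ are the $I$-invariants. As $k / K_{\pf}$ is
  unramified, $\Oc_{L} \otimes \Oc$ is the maximal order $\Map(X,
  \Oc_{F})^{I}$.

  Sending $\eta \in N$ to the characteristic function of $\eta x_{0}$
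  gives an isomorphism $F[N] \to \Map(X, F)$ of left $F[N]$-modules.
  Since $\sigma \eta x_{0} = (\sigma \eta \tau^{-1}) x_{0}$, and $\sigma
  \eta \tau^{-1} \in N$, the action of $\sigma$ becomes $u \mapsto \sigma
  \bar{u} \tau^{-1}$.

  If $\sigma$ has a fixed point, take it as $x_{0}$. Then $\tau =
  \sigma$, and $\Mc$ is an order of $\Hc$, which is free over itself.
\end{proof}

\section{Regular subgroups, and associated orders}
\label{sec:main}

\subsection{Primes not dividing the degree}

Let $A$ and $B$ be complex matrices of finite order, and of the same
size. Go once anticlockwise around the unit circle, writing a letter
$\sA$ for each eigenvalue of $A$ and a letter $\sB$ for each eigenvalue
of $B$, with multiplicities. At a common eigenvalue, write the letters
$\sA$ first. The result is a cyclic word
\begin{equation}
  \label{eq:word}
  \sA^{m_{1}} \sB^{n_{1}} \cdots \sA^{m_{r}} \sB^{n_{r}},
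  \qquad \text{with all $m_{l}, n_{l} > 0$.}
\end{equation}

\begin{definition}
  The word~\eqref{eq:word} is \emph{matched} if $m_{l} = n_{l}$ for all
  $l$.
\end{definition}

Now let $V$ be an irreducible complex representation of $N$, and let $s$
be the least positive integer such that $\sigma^{s}$ fixes its
isomorphism class. Then $V$ extends to $N \Span{\sigma^{s}}$. The
\emph{word of $V$} is the word of the matrices $A$ and $B$ by which
$\sigma^{s}$ and $\tau^{s}$ act. A different extension multiplies $A$ and
$B$ by the same root of unity, so the word depends neither on the
extension nor on $x_{0}$.

\begin{theorem}
  \label{thm:coprime}
  Let $\pf$ be tame, and $p \nmid n$. Then $\Oc_{L}$ is projective at
  $\pf$, and the following are equivalent:
  \begin{enumerate}
  \item $\Oc_{L}$ is free at $\pf$;
  \item the word of every irreducible representation of $N$ is matched.
  \end{enumerate}
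\end{theorem}

Together with Proposition~\ref{prop:model}, this decides local freeness
for every Hopf--Galois structure on an extension of number fields in
which the primes dividing the degree are unramified.

A word is matched if $A$ or $B$ is scalar, for then $r = 1$. This
accounts for the classical and the canonical non-classical structures,
where $\sigma$, respectively $\tau$, centralises $N$. The only words of
length at most four are $\sA\sB$, $\sA^{2}\sB^{2}$ and $\sA\sB\sA\sB$,
whence the following.

\begin{corollary}
  If $\pf$ is tame, $p \nmid n$, and $N$ has an abelian subgroup of index
  at most $2$, then $\Oc_{L}$ is free at $\pf$.
\end{corollary}

The proof of the theorem uses the familiar description of hereditary
orders by chains of lattices, see~\cite[Section~39]{Reiner}.

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
  The group $N \Span{\sigma}$ has order prime to $p$ and dividing $n e$.
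  So the representations of its subgroups can be realised on
  $\Oc$-lattices, and
  \begin{equation*}
    \Oc_{F}[N] = \bigoplus_{V} \End(V \otimes \Oc_{F}),
  \end{equation*}
  where $V$ runs over lattices affording the irreducible representations
  of $N$. The two semilinear maps of Proposition~\ref{prop:model} permute
  the summands as $\sigma$ does. Thus $\Hc$, $\Mc$ and the associated
  order split into components, one for each $\sigma$-orbit.

  Fix $V$, of degree $d$, with $s$, $A$, $B$ as above. Projection onto
  the summand of $V$ identifies the components of its orbit with
  \begin{align*}
    \Hc_{V} &= \{ h \in \End(V \otimes F) :
                  A\, \sigma^{s}(h)\, A^{-1} = h \},\\
    \Mc_{V} &= \{ u \in \End(V \otimes \Oc_{F}) :
                  A\, \sigma^{s}(u)\, B^{-1} = u \},
  \end{align*}
  where $\sigma^{s}$ acts on the matrix entries.

  Let $F_{0}$ be the fixed field of $\sigma^{s}$ in $F$, with valuation
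  ring $R$ and uniformiser $\varpi = t^{e/s}$. For $c \in (s/e) \Z$ put
  $\varpi^{c} = t^{c e / s}$, so that $\sigma^{s}(\varpi^{c}) = \ee(c)
  \varpi^{c}$. The orders of $A$ and $B$ divide $e/s$. Choose an
  $\Oc$-basis of eigenvectors for each, with eigenvalues $\ee(a_{i})$ for
  $A$ and $\ee(b_{j})$ for $B$, where $a_{i}, b_{j} \in (s/e)\Z$.

  Write $h \in \Hc_{V}$ with respect to the first basis, and $u \in
  \Mc_{V}$ as a map from the second basis to the first. The invariance
  conditions say that
  \begin{equation*}
    h_{i' i} = \varpi^{a_{i} - a_{i'}} h'_{i' i},
    \qquad
    u_{i j} = \varpi^{b_{j} - a_{i}} u'_{i j},
    \qquad
    \text{with $h'_{i' i}, u'_{i j} \in F_{0}$.}
  \end{equation*}
  We have $(h u)' = h' u'$, and $u$ is integral if and only if $u'_{i j}
  \in \varpi^{\lceil a_{i} - b_{j} \rceil} R$ for all $i, j$. For real
  $b$, define a lattice of column vectors by
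  \begin{equation*}
    \Lambda(b) = \bigoplus_{i = 1}^{d} \varpi^{\lceil a_{i} - b \rceil} R .
  \end{equation*}
  These lattices increase with $b$, and $\Lambda(b + 1) = \varpi^{-1}
  \Lambda(b)$. We have identified $\Hc_{V}$ with $M_{d}(F_{0})$, and
  \begin{equation}
    \label{eq:M}
    \Mc_{V} \cong \bigoplus_{j = 1}^{d} \Lambda(b_{j}).
  \end{equation}

  The associated order $\Af_{V}$ consists of the matrices that preserve
  every $\Lambda(b_{j})$. This means that, for all $i$ and $j$, their
  $i$-th column lies in
  \begin{equation*}
    \varpi^{- \lceil a_{i} - b_{j} \rceil} \Lambda(b_{j})
    =
    \Lambda(b_{j} + \lceil a_{i} - b_{j} \rceil).
  \end{equation*}
  Let $a_{i}^{+}$ be the least real number $\ge a_{i}$ which is congruent
  modulo $\Z$ to one of the $b_{j}$. Intersecting over $j$, we obtain, as
  left modules,
  \begin{equation}
    \label{eq:A}
    \Af_{V} \cong \bigoplus_{i = 1}^{d} \Lambda(a_{i}^{+}).
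  \end{equation}

  As $\Af_{V}$ spans $M_{d}(F_{0})$, the modules $\Lambda(b_{j})$ are
  indecomposable, and the homomorphisms between them are scalars. So two
  of them are isomorphic if and only if they differ by a power of
  $\varpi$. Moreover, for $b \le b'$ we have $\Lambda(b) = \Lambda(b')$
  if and only if the interval $(b, b']$ contains no number congruent to
  an $a_{i}$. The isomorphism classes $P_{1}, \dots, P_{r}$ of the
  $\Lambda(b_{j})$ therefore correspond to the runs $\sB^{n_{1}}, \dots,
  \sB^{n_{r}}$ of~\eqref{eq:word}.

  If $a_{i}$ belongs to the run $\sA^{m_{l}}$, then $a_{i}^{+}$ is the
  position of the first letter of $\sB^{n_{l}}$. Thus~\eqref{eq:M}
  and~\eqref{eq:A} read
  \begin{equation*}
    \Mc_{V} \cong \bigoplus_{l = 1}^{r} P_{l}^{n_{l}},
    \qquad
    \Af_{V} \cong \bigoplus_{l = 1}^{r} P_{l}^{m_{l}}.
  \end{equation*}
  Since all $m_{l} > 0$, the module $\Mc_{V}$ is projective. By the
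  Krull--Schmidt theorem, it is free if and only if $m_{l} = n_{l}$ for
  all $l$.
\end{proof}

\subsection{Abelian regular subgroups}

In this subsection $N$ is abelian. We write $N = D \times N_{0}$, where
$D$ is the Sylow $p$-subgroup.

\begin{theorem}
  \label{thm:abelian}
  Let $\pf$ be tame, and $N$ abelian. The following are equivalent:
  \begin{enumerate}
  \item \label{item:free} $\Oc_{L}$ is free at $\pf$;
  \item \label{item:proj} $\Oc_{L}$ is projective at $\pf$;
  \item \label{item:cond} $\sigma$ fixes a point of $X$, or $\sigma$
    centralises $D$.
  \end{enumerate}
\end{theorem}

The first alternative in~\eqref{item:cond} says that some prime of $L$
above $\pf$ is unramified. The next statement contains the results on
$\Oc_{L}$ in the last line of Table~\ref{table:known}, and shows how far
they can be extended.

\begin{corollary}
  \label{cor:nilpotent}
  Let $L/K$ be tame, and $H$ commutative. Then $\Oc_{L}$ is locally free
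  over $\Af$ in each of the following cases:
  \begin{enumerate}
  \item $K$ is a $p$-adic field;
  \item $n$ is a prime power;
  \item $G$ is nilpotent.
  \end{enumerate}

  Conversely, let $G$ be any finite non-nilpotent group, and $N \le
  \Sym(G)$ any abelian regular subgroup normalised by the left
  translations. Then there is a tame Galois extension of number fields
  with group $G$ whose ring of integers is not locally free in the
  structure given by $N$.
\end{corollary}

The converse will be proved in Subsection~\ref{subs:completion}. For the
rest, and for the theorem, we use the set $Y$ of $N_{0}$-orbits on $X$.
The group $D$ acts regularly on $Y$, and $G$ acts on $Y$ by affine maps.

\begin{lemma}
  \label{lem:Y}
  The element $\sigma$ fixes a point of $Y$. Every normal subgroup of $G$
  of order prime to $p$ centralises $D$.
\end{lemma}

\begin{proof}
  The first statement holds because $H^{1}(I, D) = 0$. The orbits on $Y$
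  of a normal subgroup of $G$ have a common length, which divides
  $\Size{Y} = \Size{D}$. So a normal subgroup of order prime to $p$ acts
  trivially on $Y$. As $D$ is faithful on $Y$, it centralises $D$.
\end{proof}

The first part of Corollary~\ref{cor:nilpotent} now follows from
Theorem~\ref{thm:abelian}. If $K$ is $p$-adic or $G$ is nilpotent, then
$\sigma$ lies in a normal subgroup of $G$ of order prime to $p$. If $n$
is a prime power, then $D = 1$ or $Y = X$.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
  By Lemma~\ref{lem:Y} we may choose $x_{0}$ so that $\nu \in N_{0}$. Let
  $\alpha$ be the automorphism of $N$ induced by $\sigma$, extended
  linearly to $F[N]$. Then
  \begin{equation*}
    \Mc = \{ u \in \Oc_{F}[N] : \alpha(\bar{u})\, \nu = u \}.
  \end{equation*}

  Assume~\eqref{item:cond}. If $\sigma$ has a fixed point,
  Proposition~\ref{prop:model} gives~\eqref{item:free}. If $\alpha$ is
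  trivial on $D$, then $\Mc = \Mc_{0} \otimes_{\Oc} \Oc[D]$, where
  $\Mc_{0} = \Mc \cap \Oc_{F}[N_{0}]$. Now $\Mc_{0}$ is a lattice over
  $\Oc_{F}[N_{0}]^{I}$, which is the maximal order of a commutative
  semisimple algebra, and it has rank one by Galois descent. Hence
  $\Mc_{0}$ is free, and $\Mc$ is free over $\Oc_{F}[N_{0}]^{I} \otimes
  \Oc[D]$.

  Clearly \eqref{item:free} implies \eqref{item:proj}. From now on we
  assume that $\sigma$ has no fixed point and that $\alpha$ is not
  trivial on $D$, and we show that $\Mc$ is not projective.

  \smallskip\noindent\emph{A component of $\Mc$.}
  Since $\sigma$ has no fixed point, $\nu$ is not of the form $\eta\,
  \alpha(\eta)^{-1}$, with $\eta \in N_{0}$. So there is an
  $\alpha$-invariant character $\chi$ of $N_{0}$ with $\chi(\nu) \ne 1$.
  The order $a \ge 2$ of $\chi(\nu)$ divides $e$, because $\sigma^{e}
  x_{0} = x_{0}$. Replacing $\chi$ by a power, we may assume that
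  \begin{equation*}
    \chi(\nu) = \ee(-\lambda),
    \qquad \text{where $\lambda = 1 - 1/a$.}
  \end{equation*}
  The idempotent of $\chi$ lies in $\Oc[N_{0}] \cap \Hc$, and thus in the
  associated order. It cuts out of $\Mc$ the component
  \begin{equation*}
    \Mc_{\chi} = \{ u \in \Oc_{F}[D] : \ee(-\lambda)\, \alpha(\bar{u}) = u \}.
  \end{equation*}

  For $w \in \frac{1}{e} \Z$ put $\pi^{w} = t^{e w}$, and
  \begin{equation*}
    \Oc[D]_{w} = \{ x \in \Oc[D] : \alpha(x) = \ee(-w) x \}.
  \end{equation*}
  We say that the elements of $\Oc[D]_{w}$ have \emph{weight} $w$; weights
  are defined modulo $\Z$. Since $\Oc_{F}$ is the direct sum of the
  $\pi^{c} \Oc$, for $0 \le c < 1$, the module $\Mc_{\chi}$ is the direct
  sum of the $\pi^{c} \Oc[D]_{c - \lambda}$. So it is isomorphic to the
  lattice
  \begin{equation}
    \label{eq:J}
    J = \pi^{-\lambda} \Mc_{\chi}
      = \bigoplus_{-\lambda \le w < 1 - \lambda} \pi^{w} \Oc[D]_{w}
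  \end{equation}
  of the algebra $F[D]^{I}$. Let $\Bf$ be the associated order of $J$. As
  $1 \in J$, we have $\Bf \subseteq J$.

  \smallskip\noindent\emph{If $J$ is projective, then $J$ is a ring.}
  The augmentation, and the coefficient of the identity, both vanish on
  $\Oc[D]_{w}$ for $w \notin \Z$. So both map $J$ into $\Oc$.

  In an idempotent of $F[D]$, the identity has coefficient $m /
  \Size{D}$, where $m$ is the number of characters of $D$ that take the
  value $1$ on it. This coefficient lies in $\Oc$ only for $m = 0$ and $m
  = \Size{D}$. Thus $\Bf$ has no non-trivial idempotents, and is a local
  ring. The augmentation maps its maximal ideal $\mathfrak{m}$ into $\pi
  \Oc$, whence $1 \notin \mathfrak{m} J$. If $J$ is projective, it is free
  of rank one, and Nakayama's lemma shows that it is generated by $1$.
  Therefore $J = \Bf$.

  It remains to show that $J$ is not closed under multiplication.
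  By~\eqref{eq:J}, it is enough to find $x$ and $y$, of weights $w, w'
  \in [-\lambda, 1 - \lambda)$, such that
  \begin{equation}
    \label{eq:bad}
    w + w' < -\lambda
    \qquad \text{and} \qquad
    x y \notin \pi \Oc[D].
  \end{equation}

  \smallskip\noindent\emph{First case: $a \ge 3$, or $\alpha$ has even
    order on $D$.}
  Choose an orbit of $\alpha$ on $D$ of length $l > 1$, with $l$ even if
  $a = 2$. Every multiple of $1/l$ occurs as a weight, and in particular
  so does $c = \lfloor l/2 \rfloor / l$, which satisfies $1/a \le c \le
  1/2$. Take $w = -c$ and $w' = c - 1$. Both lie in $[-\lambda, 0)$, and
  their sum is $-1$.

  The coefficient of the identity in $x y$ is a perfect
  $\alpha$-invariant pairing on $\Oc[D]$. So it restricts to a perfect
  pairing between $\Oc[D]_{w}$ and $\Oc[D]_{w'}$, and~\eqref{eq:bad} has
  a solution.

  \smallskip\noindent\emph{Second case: $a = 2$, and $\alpha$ has odd
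    order on $D$.}
  Here $\lambda = 1/2$, and $p$ is odd, as $a \mid e$. The weights have
  odd denominators, and we take them in $(-1/2, 1/2)$. Consider the
  quotient
  \begin{equation*}
    (\Oc / \pi \Oc)[D / D^{p}]
    =
    (\Oc / \pi \Oc)[z_{1}, \dots, z_{m}] / (z_{1}^{p}, \dots, z_{m}^{p})
  \end{equation*}
  of $\Oc[D]$. We can choose the generators $z_{i}$ of the augmentation
  ideal to be eigenvectors of $\alpha$. Their eigenvalues are those of
  $\alpha$ on the $\mathbb{F}_{p}$-space $D / D^{p}$, on which $\alpha$
  is not trivial, by coprimality. So the weights $w(z_{i})$ are not all
  zero, and their set is stable under multiplication by $p$, modulo $\Z$.

  Suppose that~\eqref{eq:bad} has no solution. Eigenvectors lift to
  $\Oc[D]$, so a monomial $u$ in the $z_{i}$ with $u^{2} \ne 0$ has
  $w(u) \ge -1/4$. These monomials are the divisors of $u_{0} = (z_{1}
  \cdots z_{m})^{(p-1)/2}$. Now $u_{0}^{2}$ spans the socle, so it is a
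  multiple of the sum of all the group elements, and has weight $0$. As
  denominators are odd, $w(u_{0}) = 0$. Hence $w(u_{0} / u) = - w(u)$,
  and
  \begin{equation*}
    \Size{w(u)} < 1/4
    \qquad \text{for all divisors $u$ of $u_{0}$.}
  \end{equation*}

  Let $z$ be one of the $z_{i}$ for which $\mu = \Size{w(z)}$ is largest,
  so that $0 < \mu < 1/4$. By induction, $w(z^{j}) = j\, w(z)$ for $j \le
  (p-1)/2$. Therefore $(p - 1) \mu < 1/2$, and $p \mu < 3/4$. The
  distance from $p\, w(z)$ to $\Z$ is thus $\min(p \mu, 1 - p \mu) >
  \mu$. But $p\, w(z)$ is congruent to one of the $w(z_{i})$, which
  contradicts the choice of $z$.
\end{proof}

\section{Some constructions}
\label{sec:constructions}

\subsection{A bi-skew brace of Childs}

Let $q$ be a prime, and $d > 1$ a divisor of $q - 1$. Let $F_{q, d} =
C_{q} \rtimes C_{d}$ be the subgroup of order $q d$ of $\AGL_{1}(q)$. The
maps
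\begin{equation}
  \label{eq:childs}
  x \mapsto a x b^{-1},
  \qquad \text{for $a \in C_{d}$, $b \in C_{q}$,}
\end{equation}
form a cyclic regular subgroup of $\Hol(F_{q, d})$. The resulting skew
brace is a bi-skew brace, that is, its two operations can be
interchanged; see~\cite[Proposition~7.1]{Childs-bi-skew}
and~\cite[Section~4]{Car}. So it gives a structure of type $F_{q, d}$ on
each cyclic extension of degree $q d$, and a structure of cyclic type on
each Galois extension with group $F_{q, d}$.

\begin{example}
  \label{ex:21}
  Let $L$ be the maximal real subfield of the field of $43$-rd roots of
  unity. It is cyclic of degree $21$ over $\Q$, it is tame, and it has a
  normal integral basis. Give it the structure~\eqref{eq:childs} of type
  $F_{7, 3}$.

  The prime $43$ is totally ramified, so $\sigma$ is a
  map~\eqref{eq:childs} with $a$ of order $3$ and $b$ of order $7$, and
  $\tau$ is conjugation by $b$. Right multiplication by $b^{-1}$
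  centralises $N$, and thus acts as a scalar in each irreducible
  representation. So we may take for $A$ and $B$ the matrices of $a$ and
  $b$.

  In one of the two representations of degree $3$, the eigenvalues are at
  $0, \frac{1}{3}, \frac{2}{3}$ and at $\frac{3}{7}, \frac{5}{7},
  \frac{6}{7}$. The word $\sA^{2} \sB \sA \sB^{2}$ is not matched.
  Explicitly,
  \begin{equation*}
    \Mc_{V} =
    \begin{pmatrix}
      R & R & R\\ R & R & R\\ \varpi R & R & R
    \end{pmatrix},
    \qquad
    \Af_{V} =
    \begin{pmatrix}
      R & R & R\\ R & R & R\\ \varpi R & \varpi R & R
    \end{pmatrix}.
  \end{equation*}
  Hence $\Oc_{L}$ is not free at $43$. Completing, we get a tame cyclic
  extension of $\Q_{43}$ for which Noether's theorem fails.
\end{example}

\begin{example}
  Let $L = \Q(\sqrt[3]{10}, \sqrt{-3})$, with Galois group $F_{3, 2} =
  S_{3}$. As $10 \equiv 1 \pmod{9}$, the inertia groups at $3$ have order
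  $2$. Those at $2$ and $5$ have order $3$, so $L / \Q$ is tame.

  Give $L$ the structure of cyclic type above. An involution of $S_{3}$
  acts on $N = \Z/3 \times \Z/2$, for a suitable base point, by $(x, y)
  \mapsto (-x, y + 1)$. By Theorem~\ref{thm:abelian}, $\Oc_{L}$ is not
  projective at $3$.

  No counterexample has smaller degree, by
  Corollary~\ref{cor:nilpotent}, since the groups of order less than $6$
  are abelian of prime power order.
\end{example}

\subsection{Totally ramified extensions}

Example~\ref{ex:21} is a special case of the following.

\begin{theorem}
  \label{thm:total}
  Let $L/K$ be a totally and tamely ramified extension of $p$-adic
  fields, with a Hopf--Galois structure of type $N$.
  \begin{enumerate}
  \item
    \label{item:frob}
    If $N \cong F_{q, d}$, then $\Oc_{L}$ is free over $\Af$ if and only
    if $d = 2$ or $d = q - 1$.
  \item
    \label{item:odd}
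    If $n$ is odd, then $\Oc_{L}$ is free over $\Af$ if and only if $N$
    is abelian.
  \end{enumerate}
\end{theorem}

There are thus counterexamples in every residue characteristic. Choose
$(q, d) = (7, 3)$ or $(11, 5)$ so that $p \nmid q d$, let $K$ contain the
$q d$-th roots of unity, and adjoin a $q d$-th root of a uniformiser.

The condition met in the proof of~\eqref{item:frob} is the interlacing
condition of F.~Beukers and G.~Heckman~\cite{BH}, which governs the
finiteness of hypergeometric groups. We do not use their classification.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
  Here $p \nmid n$, and $\sigma$ is an $n$-cycle. By
  Theorem~\ref{thm:coprime}, we have to decide when all the words are
  matched.

  Let $N = F_{q, d}$, acting on $X = N$ by left multiplication. Since
  $\Aut(N) = \AGL_{1}(q)$, we have $\sigma(x) = a x b^{-1}$, for unique
  $a, b \in \AGL_{1}(q)$ with $a b^{-1} \in N$. The order of an element
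  of $\AGL_{1}(q)$ is $q$ or a divisor of $q - 1$. So one of $a, b$ has
  order $q$, and then both lie in $N$. The other has order $d$, because
  $\sigma$ is transitive on $N / C_{q}$. As in Example~\ref{ex:21}, we
  may take for $A$ and $B$ the matrices of $a$ and $b$.

  Let $Q$ be the subgroup of order $d$ of $(\Z/q)^{\times}$. The
  non-linear irreducible representations of $N$ correspond to the cosets
  $C$ of $Q$, which we regard as sets of integers between $0$ and $q$.
  One matrix has its eigenvalues at the points $y/q$, for $y \in C$, and
  the other at the points $j/d$, for $0 \le j < d$. If $d = 2$ all words
  are matched. If $d = q - 1$ the two sets of points interlace, and the
  word is $(\sA\sB)^{d}$.

  Conversely, assume that all words are matched. The two sets of points
  are disjoint, so the word of $-C$ is the reverse of the word of $C$.
  Both are matched only if all the runs have a common length $m$, say
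  with $d = m r$. Call
  \begin{equation*}
    I_{j} = \bigl( j q / d,\ (j + 1) q / d \bigr),
    \qquad \text{for $0 \le j < d$,}
  \end{equation*}
  the $j$-th interval. For some $j_{0} < m$, the coset $C$ then has $m$
  elements in each of $I_{j_{0}}, I_{j_{0} + m}, \dots, I_{j_{0} + (r-1)
    m}$. Summing over these intervals, we get
  \begin{equation*}
    j_{0} + \frac{m (r - 1)}{2}
    <
    \frac{1}{q} \sum_{y \in C} y
    <
    j_{0} + \frac{m (r - 1)}{2} + 1.
  \end{equation*}
  The middle term is an integer, as $d > 1$. Hence $r$ is even, so $d$ is
  even, and $-1 \in Q$.

  It follows that a coset which meets $I_{0}$ also meets $I_{d-1}$, so
  that $m = 1$ for this coset. The $(q - 1)/d$ integers in $I_{0}$ thus
  lie in distinct cosets, and represent all of them. Therefore $m = 1$
  for every coset, and the integers in each $I_{j}$ form a transversal of
  $Q$.

  Suppose that $2 < d < q - 1$. There is a non-trivial Dirichlet
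  character $\psi$ modulo $q$ which is trivial on $Q$. It is even, and
  its sum over each $I_{j}$ is zero. Let $f$ be a divisor of $d$ which is
  $4$ or an odd prime, and let $\omega$ be an odd character modulo $f$,
  necessarily primitive. Note that $q \equiv 1 \pmod{f}$.

  For $0 \le j < f$, the integers $x$ with $0 < x < q$ and $x \equiv -j
  \pmod{f}$ are the numbers $f z - j q$ with $j q / f < z < (j + 1) q /
  f$. The integers $z$ fill $d / f$ of our intervals. So the sum of
  $\psi(x)$ over each residue class modulo $f$ vanishes. Writing $y = x +
  q l$, we obtain
  \begin{equation*}
    \sum_{y = 1}^{q f} y\, \psi(y) \omega(y)
    =
    q \sum_{x = 1}^{q - 1} \psi(x) \sum_{l = 0}^{f - 1} l\, \omega(x + l)
    =
    0 .
  \end{equation*}
  But $\psi \omega$ is an odd primitive character modulo $q f$, so the
  left-hand side is a non-zero multiple of $L(1, \overline{\psi\omega})
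  \ne 0$, see~\cite[Chapter~4]{Wash}. This contradiction
  proves~\eqref{item:frob}.

  As to~\eqref{item:odd}, all words are matched when $N$ is abelian. Let
  $N$ be non-abelian. It is known that if $N$ has odd order, and
  $\Hol(N)$ has a cyclic regular subgroup, then all Sylow subgroups of
  $N$ are cyclic (\cite{Tsang}; see also~\cite{Damele}). So $N = N'
  \rtimes C$, where $N'$ and $C$ are cyclic, of coprime orders.

  Choose a prime $q$ dividing $\Size{N'}$. Factor out $(N')^{q}$, and
  then the centre of the quotient. We obtain $N / N_{1} \cong F_{q, d}$,
  with $N_{1}$ characteristic, and $d > 1$ odd. The element $\sigma$
  induces a $q d$-cycle on the set of $N_{1}$-orbits. The proof
  of~\eqref{item:frob} yields an irreducible representation of $N /
  N_{1}$ whose word is not matched, and its inflation to $N$ has the same
  word.
\end{proof}

\subsection{Completion of the proof of Corollary~\ref{cor:nilpotent}}
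\label{subs:completion}

Let $G$ be non-nilpotent of order $n$, acting regularly on $X$, and let
$N \le \Sym(X)$ be abelian, regular, and normalised by $G$. For a prime
$p$, write $D_{p}$ for the Sylow $p$-subgroup of $N$, and $Y_{p}$ for the
set of orbits of its complement.

Suppose that, for every $p$, all elements of $G$ of order prime to $p$
centralise $D_{p}$. Then $G$ induces a $p$-group of automorphisms on
$D_{p}$, and hence a $p$-group of affine maps on $Y_{p}$. As $X$ is the
product of the $Y_{p}$, the group $G$ would be nilpotent. So there are a
prime $p$, and an element $\sigma \in G$ of order $e$ prime to $p$, such
that $\sigma$ does not centralise $D_{p}$. Being a non-trivial element of
a regular group, $\sigma$ is a product of $n / e$ disjoint $e$-cycles,
and has no fixed point.

By weak approximation and Krasner's lemma, there is a monic polynomial $f
\in \Q[x]$ of degree $n$ such that
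\begin{enumerate}
\item $\Q_{p}[x] / (f)$ is a product of $n / e$ copies of
  $\Q_{p}(p^{1/e})$;
\item $\Q_{l}[x] / (f)$ is unramified, for the other primes $l \le n$;
\item at three further primes $f$ is unramified, and the Frobenius
  elements are an $n$-cycle, an $(n-1)$-cycle, and a transposition.
\end{enumerate}
The splitting field $L$ of $f$ has Galois group $S_{n} = \Sym(X)$. It is
tame over $\Q$: at the primes up to $n$ by construction, and at the
others because they do not divide $n!$. The inertia groups at $p$ are
generated by permutations with the cycle type of $\sigma$, so one of them
is $\Span{\sigma}$.

Let $K$ be the fixed field of $G$. Then $L/K$ is a tame Galois extension
with group $G$, and $\Span{\sigma}$ is an inertia group at a prime $\pf$
of $K$ above $p$. By Theorem~\ref{thm:abelian}, $\Oc_{L}$ is not free at
$\pf$ in the structure given by $N$. \qed

\end{document}
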